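\documentclass[a4paper,11pt,reqno]{article}
\usepackage[body=17cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Frozen Coefficients and the 3-dimensional\\ Stochastic Quantization Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
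We give a short proof of the theorem of Catellier and Chouk that the periodic $\Phi^4_3$ equation is locally well posed for initial data in $\cC^{-z}$, $1/2<z<2/3$. The analytic half rests on a pointwise estimate obtained by freezing a coefficient in Duhamel's formula. The probabilistic half rests on one variance bound at a fixed time.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\[
\partial_tu=\Delta u-u^3+\xi,\qquad u(0)=u^0,
\]
on $\TT^3=(\RR/2\pi\mathbb Z)^3$, for a space-time white noise $\xi$ with zero spatial mean. Write $P_t=e^{t\Delta}$, $I(g)_t=\int_0^tP_{t-s}g_s\dd s$ and $\cC^\alpha=B^\alpha_{\infty,\infty}(\TT^3)$. A solution $X$ of the linear equation $\partial_tX=\Delta X+\xi$ belongs to $\cC^\alpha$ only for $\alpha<-1/2$. Since $u$ is no smoother, its cube has no classical meaning. The remedy is to smooth the noise, to solve
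\begin{equation}\label{eq:ren}
\partial_tu=\Delta u-u^3+(3a-9b)u+\xi,\qquad u(0)=u^0,
\end{equation}
and to let $a$ and $b$ diverge as the smoothing is removed. We use \eqref{eq:ren} in the mild form
\begin{equation}\label{eq:mild}
u_t=P_t(u^0-X_0)+X_t-I\big(u^3-(3a-9b)u\big)_t .
\end{equation}
Call $X$ \emph{regular} if it is a continuous function on $[0,1]\times\TT^3$. An example is $X=I(\xi)$ with $\xi\in C(\RR^+,\cC^0)$. For regular $X$ and continuous $u^0$, equation \eqref{eq:mild} has a unique continuous solution $F(u^0,X,a,b)$, which exists up to time $1$ by the maximum principle.

\smallskip

In dimension two, Da Prato and Debussche \cite{DPD} solved the equation by subtracting $X$. In dimension three, the first local solution theory is due to Hairer \cite{Hai}. Catellier and Chouk \cite{CC} gave a second one, based on the paracontrolled calculus of Gubinelli, Imkeller and Perkowski \cite{GIP}. Renormalization group proofs were found by Kupiainen \cite{Kup} and Duch \cite{Duch}. Mourrat and Weber \cite{MW} recast the argument of \cite{CC} as a system of two equations, and Mourrat, Weber and Xu \cite{MWX} gave a detailed account of its probabilistic part.

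The simplest analytic treatment that we know is that of Jagannath and Perkowski \cite{JP}, who reach a classical equation through an exponential change of unknown. The coefficients of that equation are themselves singular products. They have to be constructed separately, and they involve an additional renormalized square. The initial datum in \cite{JP} is a perturbation of $X_0$ of regularity almost $3/2$, and the probabilistic estimates are quoted from \cite{CC,MWX}. Both \cite{MW} and \cite{JP} also prove global existence, which we do not address.

\smallskip

We prove both halves of the result of \cite{CC}, with the same enhanced noise and the same range of initial data. The first half is deterministic. For regular $X$ and $a,b\in\RR$, put $W=X^2-a$, $Z=I(X^3-3aX)$ and
\begin{equation}\label{eq:R}
R_{a,b}X=\big(X,\ W,\ Z,\ Z\circ X,\ I(W)\circ W-b,\ Z\circ W-3bX\big),
\end{equation}
where $\circ$ is the resonant product recalled in Section~\ref{sec:besov}.

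\begin{theorem}\label{thm:flow}
Let $z\in(1/2,2/3)$. There are a Polish space $\cX$ containing all the vectors $R_{a,b}X$, a continuous function $\tilde T:\cC^{-z}\times\cX\to(0,1]$, and a continuous map $\tilde F:\cC^{-z}\times\cX\to C(\RR^+,\cC^{-z})$ whose values are paths stopped at $\tilde T$, such that
\[
F(u^0,X,a,b)(t)=\tilde F(u^0,R_{a,b}X)(t)\qquad\text{for }t\le\tilde T(u^0,R_{a,b}X),
\]
whenever $u^0$ is continuous, $X$ is regular and $a,b\in\RR$.
\end{theorem}

The second half concerns the stationary Ornstein--Uhlenbeck process $X$ driven by $\xi$. Let $f$ be real, even, smooth and compactly supported, with $f(0)=1$. Let $X^\eps$ and $\xi^\eps$ be obtained by multiplying the $k$-th spatial Fourier coefficients of $X$ and $\xi$ by $f(\eps k)$.

\begin{theorem}\label{thm:noise}
There are constants $a_\eps,b_\eps\to+\infty$ such that $R_{a_\eps,b_\eps}X^\eps$ converges in $L^p(\Omega,\cX)$ as $\eps\to0$, for every $p<\infty$. The limit $\XX$ is the same for all $f$, and its first component is $X$.
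\end{theorem}

\begin{corollary}\label{cor:conv}
Let $u^0_\eps$ be continuous functions converging to $u^0$ in $\cC^{-z}$. Let $u^\eps$ solve \eqref{eq:ren} with data $(u^0_\eps,\xi^\eps,a_\eps,b_\eps)$. Then $u^\eps$, stopped at the positive time $T=\tilde T(u^0,\XX)$, converges in probability to $\tilde F(u^0,\XX)$ in $C(\RR^+,\cC^{-z})$.
\end{corollary}

\begin{remark}
The path space carries the supremum norm. If $u^0$ is outside the closure of the smooth functions in $\cC^{-z}$, then even $P_tu^0$ is discontinuous at $t=0$. Continuity of a path at $0$ is therefore understood as $\|u_t-P_tu_0\|_{-z}\to0$. For $u^0$ in the closure this is ordinary continuity, and the mollifications of $u^0$ can serve as $u^0_\eps$. Any other $u^0$ enters the closure after an arbitrarily small increase of $z$.

The counterterm is printed as $+9bu$ in \cite[Theorem 1.1]{CC}. That sign goes with the convention $I=-\int_0^t P_{t-s}$ used in Section 2 there. The stopping times $T^\eps$ of \cite{CC} can all be taken equal to $T$.
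\end{remark}

Two observations shorten the proof. The first concerns the critical term $I(\Phi\prec W)\circ W$, where $\Phi=u-X$. We freeze $\Phi$ at the point where this term is evaluated. The error only has to be bounded, so it can be summed absolutely (Lemma~\ref{lem:freeze}). This replaces both commutator lemmas of \cite{CC,MW}, and it needs neither the change of unknown nor the additional products of \cite{JP}. What remains is a cubic equation in a Banach space that does not depend on the noise.

The second observation is that one dyadic piece of a resonant product inherits time regularity and convergence from its two factors. So it is enough to bound its variance for fixed $t$ and $\eps$. We do this for the three products at once, with no enumeration of diagrams (Proposition~\ref{prop:var}).

Several ingredients are borrowed. The splitting into two unknowns is that of \cite{MW}. The estimate of one block in Lemma~\ref{lem:freeze} is a relative of the bound on $[\Delta_j,f]$ in \cite[Section 2]{GIP}. Gubinelli, Koch and Oh \cite{GKO} treat the analogue of the critical term for wave equations as a single operator, which they bound probabilistically. The Fourier sums and the cancellation in the first chaos follow \cite{CC,MWX}, and scale-by-scale estimates of renormalized products appear in \cite{Kup,BG}. We use without proof only textbook facts from \cite{BCD,Jan} and Kolmogorov's continuity criterion.

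\paragraph{Plan of the paper.}
Section~\ref{sec:frozen} rewrites the equation and defines its two singular terms. Section~\ref{sec:fp} solves it and proves Theorem~\ref{thm:flow} and Corollary~\ref{cor:conv}. Section~\ref{sec:noise} proves Theorem~\ref{thm:noise}.

\section{Frozen coefficients}\label{sec:frozen}

Throughout, we write $z=\frac12+2\kappa$, so that $0<\kappa<\frac1{12}$. All times lie in $[0,1]$ unless stated otherwise, and $c$ denotes a positive constant.

\subsection{Besov spaces and paraproducts}\label{sec:besov}

Let $(\theta_j)_{j\ge-1}$ be the smooth radial partition of unity of \cite[Proposition 2.10]{BCD}. Thus $\theta_{-1}$ is supported in $\{|k|\le4/3\}$, and for $j\ge0$ the function $\theta_j=\theta_0(2^{-j}\cdot)$ is supported in $\{3/4\le2^{-j}|k|\le8/3\}$. Let $\Delta_j$ be the Fourier multiplier with symbol $\theta_j$. Put $S_j=\sum_{i<j-1}\Delta_i$ and $\tilde\Delta_j=\sum_{|i-j|\le1}\Delta_i$. The symbol $\tilde\theta_j$ of $\tilde\Delta_j$ satisfies $\tilde\theta_j\theta_j=\theta_j$.

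The norm of $\cC^\alpha$ is $\|f\|_\alpha=\sup_j2^{j\alpha}\|\Delta_jf\|_\infty$. For $0<\alpha<1$ it is equivalent to the H\"older norm. Products decompose as
\[
fg=f\prec g+g\prec f+f\circ g,\qquad f\prec g=\sum_jS_jf\,\Delta_jg,\qquad f\circ g=\sum_j\Delta_jf\,\tilde\Delta_jg,
\]
and $S_jf\,\Delta_jg$ has its spectrum in an annulus of size $2^j$. We use Bony's estimates \cite[Theorems 2.82 and 2.85]{BCD}:
\begin{equation}\label{eq:bony}
\begin{aligned}
\|f\prec g\|_\beta&\lesssim\|f\|_\infty\|g\|_\beta,\\
\|f\prec g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&\text{if }\alpha<0,\\
\|f\circ g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&\text{if }\alpha+\beta>0.
\end{aligned}
\end{equation}
In particular $\|fg\|_\beta\lesssim\|f\|_\alpha\|g\|_\beta$ if $\beta<0<\alpha+\beta$.

Let $K_{j,\tau}$ be the convolution kernel on $\RR^3$ of $\Delta_jP_\tau$. For $\alpha,\tau\in[0,1]$,
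\begin{equation}\label{eq:kernel}
\int|K_{j,\tau}(y)|\,(2^{-j}+|y|)^\alpha\dd y\lesssim2^{-j\alpha}e^{-c4^j\tau}.
\end{equation}
This is clear for $j=-1$. For $j\ge0$ it follows by scaling, because every Schwartz seminorm of $\theta_0(k)e^{-\lambda|k|^2}$ is $O(e^{-\lambda/2})$. We also use the usual heat estimates: for $\sigma>0$, $\gamma\ge-\sigma$ and $0<\alpha<1$,
\begin{equation}\label{eq:heat}
\|P_tf\|_\gamma\lesssim t^{-(\sigma+\gamma)/2}\|f\|_{-\sigma},\qquad\|P_tf-f\|_\infty\lesssim t^{\alpha/2}\|f\|_\alpha .
\end{equation}
When $\gamma=0$, the first bound also holds with the supremum norm on the left.

\subsection{The strategy and the rough distributions}\label{sec:strategy}

\begin{definition}
Let $\mathcal E$ be the Banach space of vectors $\XX=(X,W,Z,V^{31},V^{22},V^{32})$ such that
\begin{itemize}
\item $(X,W,Z)\in C([0,1],\cC^{-1/2-\kappa}\times\cC^{-1-\kappa}\times\cC^{1/2-\kappa})$,
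\item $Z\in C^{1/8}([0,1],L^\infty)$ and $Z_0=0$,
\item $t^\kappa(V^{31}_t,V^{22}_t,V^{32}_t)$ is bounded and continuous on $(0,1]$, with values in $\cC^{-\kappa}\times\cC^{-\kappa}\times\cC^{-1/2-\kappa}$.
\end{itemize}
The norm $\|\XX\|$ is the sum of the three corresponding norms. The space $\cX$ of \emph{rough distributions} is the closure in $\mathcal E$ of the set of vectors $R_{a,b}X$, with $X$ regular and $a,b\in\RR$.
\end{definition}

By \eqref{eq:bony} and \eqref{eq:heat}, the map $(X,a,b)\mapsto R_{a,b}X$ is continuous from the separable space $C([0,1]\times\TT^3)\times\RR^2$ to $\mathcal E$. Hence $\cX$ is Polish.

Suppose for the moment that $\XX=R_{a,b}X$. Write $u=X+\Phi$, $\Phi=\psi-Z$ and $\Phi^0=u^0-X_0$. Then \eqref{eq:mild} reads
\[
\psi=P\Phi^0-I\big(\Phi^3+3X\Phi^2+3\Phi W+9b(X+\Phi)\big).
\]
Setting apart the roughest term, $\Phi\prec W$, gives
\begin{equation}\label{eq:system}
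\psi=P\Phi^0-I(G)-3I(\Phi\prec W),\qquad w=P\Phi^0-I(G),
\end{equation}
where $G=\Phi^3+3X\Phi^2+3W\prec\Phi+3\Phi\circ W+9b(X+\Phi)$. Now substitute $\Phi=w-Z-3I(\Phi\prec W)$ in the resonant product. The result is
\begin{equation}\label{eq:G}
G=\Phi^3+3W\prec\Phi+3w\circ W-3V^{32}+3Q-9M,
\end{equation}
with
\begin{equation}\label{eq:QM}
Q=X\Phi^2,\qquad M=I(\Phi\prec W)\circ W-b\Phi .
\end{equation}
Only $Q$ and $M$ fail to make sense for a general $\XX\in\mathcal E$. We will rewrite them so that they do, and then solve \eqref{eq:system} in the following space.

\begin{definition}
For $T\le1$, let $\mathcal B_T$ be the Banach space of pairs $(\psi,w)\in C((0,T],\cC^z\times\cC^{2z})$ with finite norm $\|(\psi,w)\|=\|\psi\|_\star+\sup_tt^{3z/2}\|w_t\|_{2z}$, where
\[
\|\psi\|_\star=\sup_t\big(t^{z/2}\|\psi_t\|_\infty+t^z\|\psi_t\|_z\big)+\sup_{s<t}s^z\frac{\|\psi_t-\psi_s\|_\infty}{(t-s)^{z/2}} .
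\]
\end{definition}

Every expression below is a polynomial of degree at most three in $(\XX,\psi,w)\in\mathcal E\times\mathcal B_T$. Suppose such a polynomial is bounded by $\eta$ on the unit ball. Separating its homogeneous parts and polarizing shows that
\begin{equation}\label{eq:poly}
\text{on the ball of radius $R\ge1$ it is $O(\eta R^3)$ and $O(\eta R^2)$-Lipschitz.}
\end{equation}
So for the rest of this section we assume that $\|\XX\|+\|(\psi,w)\|\le1$. Then $\Phi=\psi-Z$ satisfies, for $s<t$,
\begin{equation}\label{eq:Phi}
\|\Phi_t\|_\infty\lesssim t^{-z/2},\qquad\|\Phi_t\|_{1/2-\kappa}\lesssim t^{-z},\qquad\|\Phi_t-\Phi_s\|_\infty\lesssim s^{-z}(t-s)^{1/8}.
\end{equation}

\subsection{Decomposition of \texorpdfstring{$X\Phi^2$}{X Phi2}}

For $\XX\in\mathcal E$, define $Q=[XZ^2]-2[XZ]\psi+X\psi^2$, where
\begin{align*}
[XZ]&=Z\prec X+X\prec Z+V^{31},\\
[XZ^2]&=Z^2\prec X+X\prec Z^2+2ZV^{31}+\sum_j\big(\Delta_j(Z^2)-2Z\Delta_jZ\big)\tilde\Delta_jX .
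\end{align*}

\begin{proposition}\label{prop:Q}
We have $\|Q_t\|_{-z}\lesssim t^{-3z/2}$. If $\XX=R_{a,b}X$, then $Q$ agrees with \eqref{eq:QM}.
\end{proposition}

\begin{proof}
For $j\ge0$ the kernel $K_{j,0}$ has integral zero. So \eqref{eq:kernel} gives
\[
\big(\Delta_j(Z^2)-2Z\Delta_jZ\big)(x)=\int K_{j,0}(y)\big(Z(x-y)-Z(x)\big)^2\dd y=O(2^{-j(1-2\kappa)}).
\]
Since $\|\tilde\Delta_jX\|_\infty\lesssim2^{j(1/2+\kappa)}$ and $3\kappa<1/2$, the series converges uniformly. By \eqref{eq:bony}, both brackets are then $O(t^{-\kappa})$ in $\cC^{-1/2-\kappa}$. As $z>1/2+\kappa$, elements of this space can be multiplied by $\psi_t$ and $\psi_t^2$, whose norms in $\cC^z$ are $O(t^{-z})$ and $O(t^{-3z/2})$. The bound follows because $\kappa<z/2$.

If $\XX=R_{a,b}X$, the series equals $Z^2\circ X-2Z(Z\circ X)$, so the brackets are the ordinary products.
\end{proof}

\subsection{Decomposition of \texorpdfstring{$I(\Phi\prec W)\circ W$}{the critical term}}

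For $\XX\in\mathcal E$, define
\begin{equation}\label{eq:M}
M_t=\Phi_tV^{22}_t+\int_0^t\Big[P_{t-s}(\Phi_s\prec W_s)\circ W_t-\Phi_t\,\big(P_{t-s}W_s\circ W_t\big)\Big]\dd s .
\end{equation}
For $s<t$ both resonant products are classical, because the heat flow makes one factor smooth. Each has size $(t-s)^{-1-\kappa}$, which just fails to be integrable. Their difference is smaller.

\begin{lemma}\label{lem:freeze}
Let $\|g\|_{-1-\kappa},\|h\|_{-1-\kappa}\le1$, let $f,\bar f\in\cC^{1/4}$, and let $0<\tau\le1$. Then
\[
\big\|P_\tau(f\prec g)\circ h-\bar f\,(P_\tau g\circ h)\big\|_\infty\lesssim\tau^{-1-\kappa}\big(\tau^{1/8}\|f\|_{1/4}+\|f-\bar f\|_\infty\big).
\]
\end{lemma}

\begin{proof}
The function on the left is $\sum_jD_j\,\tilde\Delta_jh$, where $D_j=\Delta_jP_\tau(f\prec g)-\bar f\,\Delta_jP_\tau g$. The operator $\Delta_j$ annihilates both $S_if\,\Delta_ig$ and $\Delta_ig$ unless $|i-j|\le N$, for a fixed $N$. Therefore
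\[
D_j(x)=\sum_{|i-j|\le N}\int K_{j,\tau}(y)\big(S_if(x-y)-\bar f(x)\big)\Delta_ig(x-y)\dd y .
\]
Passing through $f(x-y)$ and $f(x)$, we have
\[
|S_if(x-y)-\bar f(x)|\lesssim(2^{-j}+|y|)^{1/4}\|f\|_{1/4}+\|f-\bar f\|_\infty .
\]
Both $\Delta_ig$ and $\tilde\Delta_jh$ are $O(2^{j(1+\kappa)})$, so \eqref{eq:kernel} yields
\[
\|D_j\,\tilde\Delta_jh\|_\infty\lesssim2^{j(2+2\kappa)}e^{-c4^j\tau}\big(2^{-j/4}\|f\|_{1/4}+\|f-\bar f\|_\infty\big).
\]
It remains to use $\sum_j2^{j\mu}e^{-c4^j\tau}\lesssim\tau^{-\mu/2}$ for $\mu>0$.
\end{proof}

\begin{proposition}\label{prop:M}
We have $\|M_t\|_{-z}\lesssim t^{-3z/2}$. If $\XX=R_{a,b}X$, then $M$ agrees with \eqref{eq:QM}.
\end{proposition}

\begin{proof}
Apply the lemma with $f=\Phi_s$ and $\bar f=\Phi_t$. By \eqref{eq:Phi}, the integrand in \eqref{eq:M} is $O((t-s)^{-7/8-\kappa}s^{-z})$ in $L^\infty$. Since $\kappa<1/8$, the integral is $O(t^{-z})$. Also $\|\Phi_tV^{22}_t\|_{-\kappa}\lesssim t^{-z-\kappa}$ by \eqref{eq:bony}.

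If $\XX=R_{a,b}X$, then $W$ is bounded, so $P_{t-s}(\Phi_s\prec W_s)$ and $P_{t-s}W_s$ are integrable in $s$ with values in $\cC^1$. The integral in \eqref{eq:M} then equals $I(\Phi\prec W)\circ W-\Phi\,(I(W)\circ W)$. Adding $\Phi\,(I(W)\circ W-b)$ gives \eqref{eq:QM}.
\end{proof}

Formula \eqref{eq:G} now defines $G$ for every $\XX\in\mathcal E$. Its other terms are controlled by \eqref{eq:bony} and \eqref{eq:Phi}:
\[
\|\Phi_t^3\|_\infty\lesssim t^{-3z/2},\qquad\|W_t\prec\Phi_t\|_{-z}\lesssim t^{-z},\qquad\|w_t\circ W_t\|_{3\kappa}\lesssim t^{-3z/2},\qquad\|V^{32}_t\|_{-z}\lesssim t^{-\kappa}.
\]
Since $2z>1+\kappa$, we conclude that
\begin{equation}\label{eq:sources}
\|G_t\|_{-z}\lesssim t^{-3z/2},\qquad\|\Phi_t\prec W_t\|_{-2z}\lesssim t^{-z}.
\end{equation}
Both are continuous functions of $t\in(0,T]$. For the integral in \eqref{eq:M}, this follows by dominated convergence after the substitution $s=rt$.

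\section{The fixed point}\label{sec:fp}

Put $\nu=1-3z/2$. The assumption $z<2/3$ says that $\nu>0$.

\begin{lemma}\label{lem:duhamel}
Let $(\sigma,\rho)$ be $(z,3z/2)$ or $(2z,z)$, and suppose that $\|g_t\|_{-\sigma}\le t^{-\rho}$ on $(0,T]$. Then
\[
\|I(g)_t\|_\gamma\lesssim t^{\nu-(z+\gamma)/2}\quad\text{for }-z\le\gamma\le3z-\sigma,\qquad\|I(g)\|_\star\lesssim T^\nu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:heat}, $\|I(g)_t\|_\gamma\lesssim\int_0^t(t-r)^{-(\sigma+\gamma)/2}r^{-\rho}\dd r$. Both exponents are at most $3z/2<1$, and $\sigma/2+\rho=2z$. This gives the first bound, with the supremum norm if $\gamma=0$. For $s<t$, write
\[
I(g)_t-I(g)_s=(P_{t-s}-1)I(g)_s+\int_s^tP_{t-r}g_r\dd r .
\]
In $L^\infty$, the first term is $O((t-s)^{z/2}s^{\nu-z})$. The second is at most a constant times
\[
(t-s)^{z/2}\int_0^t(t-r)^{-(\sigma+z)/2}r^{-\rho}\dd r\lesssim(t-s)^{z/2}t^{\nu-z}.
\]
Both are $O(T^\nu s^{-z}(t-s)^{z/2})$. Since $\sigma+\gamma<2$, the same splitting shows that $I(g)$ is continuous in $\cC^\gamma$ for $t>0$.
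\end{proof}

For a datum $d=(u^0,\XX)\in\cC^{-z}\times\mathcal E$, put $\|d\|=\|u^0\|_{-z}+\|\XX\|$. Let $\Gamma_d(\psi,w)$ be the pair of right-hand sides in \eqref{eq:system}.

\begin{theorem}\label{thm:fp}
There are constants $\eta\in(0,1)$ and $C\ge1$, depending only on $z$, with the following property. Let $R\ge1$, $\|d\|\le R$ and $T\le T(R):=(\eta R^{-2})^{1/\nu}$. Then $\Gamma_d$ has a unique fixed point in the ball of radius $CR$ of $\mathcal B_T$. The path $u=X-Z+\psi$ belongs to $C([0,T],\cC^{-z})$, and for two such data
\begin{equation}\label{eq:lip}
\sup_{t\le T}\|u_t-u'_t\|_{-z}\lesssim\|d-d'\| .
\end{equation}
\end{theorem}

\begin{proof}
The pair $(P\Phi^0,P\Phi^0)$ is linear in $d$. By \eqref{eq:heat}, its norm in $\mathcal B_T$ is at most $C\|d\|/2$ for a suitable $C$. The rest of $\Gamma_d$ is a cubic polynomial in $(\XX,\psi,w)$. By \eqref{eq:sources} and Lemma~\ref{lem:duhamel}, this polynomial is $O(T^\nu)$ on the unit ball. By \eqref{eq:poly}, on the ball of radius $(C+1)R$ it is $O(\eta R)$ and $O(\eta)$-Lipschitz.

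For small $\eta$, the map $\Gamma_d$ therefore preserves the ball of radius $CR$ and contracts it by a factor $1/2$. It is also Lipschitz in $d$, and hence so is its fixed point. Finally,
\[
u_t=P_tu^0+(X_t-P_tX_0)-Z_t-I(G+3\Phi\prec W)_t .
\]
The last term is a cubic polynomial which is $O(t^\nu)$ in $\cC^{-z}$ on the unit ball, by Lemma~\ref{lem:duhamel} with $\gamma=-z$. This gives \eqref{eq:lip}. Since $Z_0=0$ and $X$ is continuous in a space smoother than $\cC^{-z}$, it also gives $\|u_t-P_tu^0\|_{-z}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Set $\tilde T(d)=T(2+\|d\|)$. Let $\tilde F(d)$ be the path given by Theorem~\ref{thm:fp} with $R=2+\|d\|$, stopped at $\tilde T(d)$. The function $\tilde T$ is positive and continuous.

To see that $\tilde F$ is continuous, fix $d$ and take $R=1+\|d\|$. If $\|d'-d\|\le1$, then $\|d'\|\le R\le2+\|d'\|$. So Theorem~\ref{thm:fp} gives a path $u'$ on $[0,T(R)]\supset[0,\tilde T(d')]$. Fixed points restrict to fixed points, so by uniqueness $\tilde F(d')$ is $u'$ stopped at $\tilde T(d')$. Continuity at $d$ now follows from \eqref{eq:lip}, the continuity of $\tilde T$, and the continuity of $u$ at the time $\tilde T(d)>0$.

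Suppose that $\XX=R_{a,b}X$ and that $u^0$ is continuous. By Propositions~\ref{prop:Q} and~\ref{prop:M}, the computation of Section~\ref{sec:strategy} can be read backwards, so $u$ solves \eqref{eq:mild}. Since $\|u_t\|_\infty\lesssim t^{-z/2}$ and $3z/2<1$, the right-hand side of \eqref{eq:mild} is a continuous function on $[0,\tilde T]\times\TT^3$. Thus $u=F(u^0,X,a,b)$ on this interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
Let $d=(u^0,\XX)$ and $d_\eps=(u^0_\eps,R_{a_\eps,b_\eps}X^\eps)$. By Theorem~\ref{thm:noise}, $d_\eps\to d$ in probability. On the event $\|d_\eps-d\|\le1$, apply Theorem~\ref{thm:fp} with $R=1+\|d\|$. The path associated with $d_\eps$ is $u^\eps$, as just shown, and \eqref{eq:lip} gives $\sup_{t\le\tilde T(d)}\|u^\eps_t-u_t\|_{-z}\lesssim\|d_\eps-d\|$.
\end{proof}

\section{Renormalization and convergence of the rough distribution}\label{sec:noise}

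As in \cite{CC}, we normalize the noise so that $\hat X_t(0)=0$ and
\[
\EE\big[\hat X_t(k)\overline{\hat X_s(k')}\big]=\mathbf 1_{k=k'}\,|k|^{-2}e^{-|k|^2|t-s|}\qquad(k\ne0).
\]
Put $a_\eps=\EE[X_t^\eps(x)^2]$. The Wick powers $X^{\diamond n}$ of $X^\eps$, for $n=0,1,2,3$, are $1$, $X^\eps$, $(X^\eps)^2-a_\eps$ and $(X^\eps)^3-3a_\eps X^\eps$. We drop $\eps$ from the notation, and all bounds are uniform in $\eps$. Let $H^n_t(k)$ be the $k$-th Fourier coefficient of $X^{\diamond n}_t$. Then
\begin{equation}\label{eq:cov}
\begin{gathered}
\EE\big[H^n_t(k)\overline{H^n_s(k')}\big]=n!\,\mathbf 1_{k=k'}\,C_n(t-s,k),\\
C_n(\tau,k)=\sum_{\substack{k_1+\dots+k_n=k\\k_i\ne0}}\Big|\prod_if(\eps k_i)\Big|^2\prod_i\frac{e^{-|\tau||k_i|^2}}{|k_i|^2},
\end{gathered}
\end{equation}
with $C_0(\tau,k)=\mathbf 1_{k=0}$.

\subsection{Three elementary tools}

Write $\jb k=(1+|k|^2)^{1/2}$ and $\Lambda=\jb{k'}+\jb{k''}$.

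\begin{lemma}\label{lem:sum}
If $\alpha<3<\alpha+\mu$ and $L\ge1$, then $\sum_{l\in\mathbb Z^3}\jb l^{-\alpha}(\jb l+L)^{-\mu}\lesssim L^{3-\alpha-\mu}$. If $\alpha,\beta<3<\alpha+\beta+\gamma$, then
\[
\sum_{k'+k''=k}\jb{k'}^{-\alpha}\jb{k''}^{-\beta}\Lambda^{-\gamma}\lesssim\jb k^{3-\alpha-\beta-\gamma}.
\]
\end{lemma}

\begin{proof}
For the first sum, split at $|l|=L$. In the second, by symmetry, consider only $|k'|\le|k''|$. Then $\jb{k''}\sim\Lambda\sim\jb{k'}+\jb k$, and the first bound applies.
\end{proof}

In \eqref{eq:cov} with $n=1,2$, we have $\sum_i|k_i|^2\ge\jb k^2/4$. Moreover $C_3$ is the convolution in $k$ of $C_1$ and $C_2$. So the lemma gives, in turn,
\begin{equation}\label{eq:C}
C_n(\tau,k)\lesssim\jb k^{n-3}e^{-|\tau|\jb k^2/4}\quad(n=1,2),\qquad\int_\RR C_n(\tau,k)\dd\tau\lesssim\jb k^{n-5}\quad(n=1,2,3).
\end{equation}

If $A$ and $B$ lie in the Wiener chaoses of orders $m$ and $n$, their Wick product $A\diamond B$ is the projection of $AB$ on the chaos of order $m+n$. For centred, jointly Gaussian $Y$ and $Y'$, Wick's formula \cite[Theorem 3.15]{Jan} reads
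\begin{equation}\label{eq:wick}
Y^{\diamond m}\,Y'^{\diamond n}=\sum_rr!\binom mr\binom nr\EE[YY']^r\;Y^{\diamond(m-r)}\diamond Y'^{\diamond(n-r)}.
\end{equation}

\begin{lemma}\label{lem:wick}
Let $A_i$ be pairwise orthogonal elements of the chaos of order $m$, and let $B_i$ be elements of the chaos of order $n$. Then $\EE|\sum_iA_i\diamond B_i|^2\le\binom{m+n}m\sum_i\EE|A_i|^2\,\EE|B_i|^2$.
\end{lemma}

\begin{proof}
Let $a_i$ and $b_i$ be the symmetric kernels of $A_i$ and $B_i$. The kernel of the sum is the symmetrization of $\sum_ia_i\otimes b_i$. These tensors are pairwise orthogonal, and symmetrization does not increase the norm.
\end{proof}

\begin{lemma}\label{lem:hyper}
Let $U$ be a random distribution with translation invariant law, whose Fourier coefficients lie in the chaoses of order at most $5$. For $\beta<\alpha$ and $p<\infty$,
\[
\|U\|_{L^p(\Omega,\cC^\beta)}^2\lesssim N^2:=\sum_k\jb k^{2\alpha}\,\EE|\hat U(k)|^2 .
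\]
\end{lemma}

\begin{proof}
The Fourier coefficients are orthogonal, so $\EE|\Delta_jU(x)|^2\lesssim2^{-2j\alpha}N^2$. All moments are equivalent on a finite sum of chaoses \cite[Theorem 5.10]{Jan}, so $\EE\|\Delta_jU\|_{L^p}^p\lesssim2^{-jp\alpha}N^p$. By Bernstein's inequality, $\|U\|_\beta^p\lesssim\sum_j2^{j(p\beta+3)}\|\Delta_jU\|_{L^p}^p$. Take expectations, with $p$ large.
\end{proof}

\subsection{Convergence of the Wick powers}

\begin{proposition}\label{prop:wick}
Let $U$ be $X^{\diamond n}$ with $n=1,2$ and $\alpha=-n/2$, or $I(X^{\diamond m})$ with $m=2,3$ and $\alpha=2-m/2$. For $0<\delta<1/4$,
\begin{equation}\label{eq:basic}
\EE|\hat U_t(k)|^2\lesssim\jb k^{-3-2\alpha},\qquad\EE|\hat U_t(k)-\hat U_s(k)|^2\lesssim|t-s|^{2\delta}\jb k^{-3-2\alpha+4\delta}.
\end{equation}
For $\beta<\alpha-2\delta$ and $p<\infty$, the field $U$ is bounded in $L^p(\Omega,C^\delta([0,1],\cC^\beta))$ and converges there as $\eps\to0$. The limit does not depend on $f$.
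\end{proposition}

\begin{proof}
For $X^{\diamond n}$, use \eqref{eq:cov}, the inequality $1-e^{-x}\le x^{2\delta}$, and Lemma~\ref{lem:sum}. For $I(X^{\diamond m})$ we have $\hat U_t(k)=\int\varphi_t(r)H^m_r(k)\dd r$, where $\varphi_t(r)=\mathbf 1_{[0,t]}(r)e^{-(t-r)|k|^2}$. Young's convolution inequality and \eqref{eq:C} give
\[
\EE|\hat U_t(k)-\hat U_s(k)|^2\lesssim\|\varphi_t-\varphi_s\|_{L^2}^2\int_\RR C_m(\tau,k)\dd\tau\lesssim\min(|t-s|,\jb k^{-2})\,\jb k^{m-5}.
\]
Since $U_0=0$, both bounds in \eqref{eq:basic} follow.

For $\beta<\alpha-2\delta$, we have thus bounded
\[
\sum_k\jb k^{2\beta}\Big(\EE|\hat U_0(k)|^2+|t-s|^{-2\delta}\,\EE|\hat U_t(k)-\hat U_s(k)|^2\Big)
\]
by a series over the frequencies $k_i$ that does not involve $s$ or $t$. The mollifier enters only through the factor $|\prod_if(\eps k_i)|^2$, and the series still converges when this factor is replaced by $1$. For the difference of two mollifications, the factor becomes $|\prod_if(\eps k_i)-\prod_i\bar f(\bar\eps k_i)|^2$. The series then tends to $0$ as $\eps,\bar\eps\to0$, by dominated convergence. We conclude by Lemma~\ref{lem:hyper} and Kolmogorov's criterion, applied with slightly larger $\beta$ and $\delta$.
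\end{proof}

\subsection{Renormalization of the three resonant products}

Define
\[
b^j=2\int_0^\infty\sum_l\theta_j(l)e^{-\tau|l|^2}C_2(\tau,l)\dd\tau,\qquad
b_\eps=\sum_jb^j=2\sum_{k_1,k_2\ne0}\frac{f(\eps k_1)^2f(\eps k_2)^2}{|k_1|^2|k_2|^2(|k_1|^2+|k_2|^2+|k_1+k_2|^2)} .
\]
By Fatou's lemma, $a_\eps$ and $b_\eps$ tend to $+\infty$. By \eqref{eq:C}, the $b^j$ are bounded uniformly in $j$ and $\eps$. By dominated convergence, each $b^j$ has a limit that does not depend on $f$.

Fix $(m,n)\in\{(3,1),(2,2),(3,2)\}$. The component $V^{mn}$ of $R_{a_\eps,b_\eps}X^\eps$ is the sum over $j$ of
\[
V^j=\Delta_jI(X^{\diamond m})\;\tilde\Delta_jX^{\diamond n}-\binom m2\binom n2b^jX^{\diamond(m-2)} .
\]

\begin{proposition}\label{prop:var}
For $j\ge-1$, $k\in\mathbb Z^3$ and $0<t\le1$,
\[
\EE|\hat V^j_t(k)|^2\lesssim\jb k^{m+n-7}\Big(\frac{\jb k}{2^j\sqrt t}\Big)^\kappa .
\]
\end{proposition}

\begin{proof}
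Apply \eqref{eq:wick} to $Y=X^\eps_{t-\tau}(y)$ and $Y'=X^\eps_t(y')$. The Fourier coefficients of $\EE[YY']^r$, as a function of $y-y'$, are $C_r(\tau,l)$. Hence the $k$-th Fourier coefficient of $\Delta_jI(X^{\diamond m})_t\,\tilde\Delta_jX^{\diamond n}_t$ is $\sum_{r\le n}r!\binom mr\binom nrJ_r$, where
\begin{align*}
J_r&=\sum_{k'+k''=k}\Big(\int_0^tg_r(\tau,k',k'')\,H^{m-r}_{t-\tau}(k')\dd\tau\Big)\diamond H^{n-r}_t(k''),\\
g_r(\tau,k',k'')&=\sum_l\theta_j(k'+l)\,\tilde\theta_j(k''-l)\,e^{-\tau|k'+l|^2}C_r(\tau,l)\ \ge0 .
\end{align*}
By \eqref{eq:cov}, the integrals for different $k'$ are orthogonal, so Lemma~\ref{lem:wick} applies to $J_r$.

\smallskip
\emph{The term $r=0$.} The integral is $\theta_j(k')\tilde\theta_j(k'')$ times the $k'$-th Fourier coefficient of $I(X^{\diamond m})_t$. Only $O(2^{3j})$ terms contribute. They have $\jb{k'}\sim\jb{k''}\sim2^j$, which forces $\jb k\lesssim2^j$. By \eqref{eq:basic},
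\[
\EE|J_0|^2\lesssim2^{3j}\,2^{j(m-7)}\,2^{j(n-3)}\,\mathbf 1_{\jb k\lesssim2^j}\lesssim2^{-j\kappa}\jb k^{m+n-7+\kappa}.
\]

\emph{The term $r=1$.} In $g_1$ we have $\jb{k'+l}\sim\jb{k''-l}\sim2^j$, and hence $\Lambda\lesssim\jb l+2^j$. By \eqref{eq:C} and Lemma~\ref{lem:sum},
\[
\int_0^\infty g_1\dd\tau\lesssim\sum_l\jb l^{-2}(\jb l+2^j+\Lambda)^{-2}\lesssim(2^j+\Lambda)^{-1}.
\]
Minkowski's inequality in $\tau$ then gives
\[
\EE|J_1|^2\lesssim2^{-j\kappa}\sum_{k'+k''=k}\Lambda^{\kappa-2}\jb{k'}^{m-4}C_{n-1}(0,k'')\lesssim2^{-j\kappa}\jb k^{m+n-7+\kappa}.
\]
In the last step only $k''=0$ contributes if $n=1$, and Lemma~\ref{lem:sum} applies if $n=2$.

\smallskip
\emph{The term $r=2$ and the counterterm.} These occur only for $n=2$, and then $k''=0$. Write $g(\tau,k)=g_2(\tau,k,0)$ and $H_t=H^{m-2}_t(k)$. Since $b^j=2\int_0^\infty g(\tau,0)\dd\tau$, their joint contribution is $2\binom m2D$, where
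\[
D=\int_0^tg(\tau,k)(H_{t-\tau}-H_t)\dd\tau+H_t\int_0^t\big(g(\tau,k)-g(\tau,0)\big)\dd\tau-H_t\int_t^\infty g(\tau,0)\dd\tau .
\]
Put $\omega(\tau)=\big(\jb k(2^{-j}+\sqrt\tau)\big)^{\kappa/2}$. Only frequencies $\jb l\sim2^j$ contribute to $g$, and the function $q\mapsto\theta_j(q)e^{-\tau|q|^2}$ is bounded by $1$ and $O(2^{-j}+\sqrt\tau)$-Lipschitz. So \eqref{eq:C} gives, for all $\tau\ge0$,
\[
g(\tau,k)\lesssim4^je^{-c4^j\tau},\qquad|g(\tau,k)-g(\tau,0)|\lesssim4^je^{-c4^j\tau}\omega(\tau).
\]
We also have
\[
\|H_t\|_{L^2(\Omega)}\lesssim\jb k^{(m-5)/2},\qquad\|H_{t-\tau}-H_t\|_{L^2(\Omega)}\lesssim\jb k^{(m-5)/2}\omega(\tau).
\]
For $m=3$ this is \eqref{eq:basic} with $\delta=\kappa/4$, and for $m=2$ it holds because $H_t=\mathbf 1_{k=0}$. Therefore
\[
\|D\|_{L^2(\Omega)}\lesssim\jb k^{(m-5)/2}\Big(\int_0^\infty4^je^{-c4^j\tau}\omega(\tau)\dd\tau+e^{-c4^jt}\Big)\lesssim\jb k^{(m-5)/2}\Big(\frac{\jb k}{2^j\sqrt t}\Big)^{\kappa/2}.
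\]
As $m+n-7=m-5$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Proposition~\ref{prop:wick} gives the convergence of the first three components, and the limit of the first is $X$. We take $\delta=\kappa/4$ for the spatial norms, and $\delta=\beta=1/8$ for the time regularity of $Z$.

For $V^{mn}$, put $\beta=(4-m-n)/2-\kappa$, which is its exponent in $\mathcal E$, and put $U^j_t=t^\kappa V^j_t$. By Proposition~\ref{prop:var} and Lemma~\ref{lem:hyper} with $\alpha=\beta+\kappa/4$,
\begin{equation}\label{eq:small}
\sup_t\|U^j_t\|_{L^p(\Omega,\cC^\beta)}\lesssim2^{-j\kappa/2}.
\end{equation}
Now let $\delta=\kappa/4$. By Proposition~\ref{prop:wick}, the two factors $\Delta_jI(X^{\diamond m})$ and $\tilde\Delta_jX^{\diamond n}$ converge in $L^{2p}(\Omega,C^\delta([0,1],L^\infty))$, with norms $O(1)$ and $O(4^j)$. The counterterm converges in $L^p(\Omega,C^\delta([0,1],\cC^\beta))$, with norm $O(1)$. Hence each $U^j$ converges in the latter space, to a limit that does not depend on $f$, and
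\begin{equation}\label{eq:crude}
\|U^j_t-U^j_s\|_{L^p(\Omega,\cC^\beta)}\lesssim4^j|t-s|^\delta .
\end{equation}
Take the geometric mean of \eqref{eq:small} and \eqref{eq:crude}, with weight $\lambda=\kappa/10$ on \eqref{eq:crude}. This gives
\[
\|U^j_t-U^j_s\|_{L^p(\Omega,\cC^\beta)}\lesssim2^{-j\kappa/4}|t-s|^{\lambda\delta}.
\]
Since $U^j_0=0$, Kolmogorov's criterion shows that for large $p$ the norm of $U^j$ in $L^p(\Omega,C^{\lambda\delta/2}([0,1],\cC^\beta))$ is $O(2^{-j\kappa/4})$, uniformly in $\eps$. So the series $t^\kappa V^{mn}_t=\sum_jU^j_t$ converges uniformly in $\eps$, and we may pass to the limit term by term.

Thus $R_{a_\eps,b_\eps}X^\eps$ converges in $L^p(\Omega,\mathcal E)$, and even with a positive H\"older exponent in time in every (weighted) component. The limit does not depend on $f$, and it lies in $\cX$ because $\cX$ is closed.
\end{proof}

\end{document}
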